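\documentclass{llncs}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath}

\newtheorem{claimnum}{Claim}
\title{b-Coloring Block Graphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A proper coloring is a b-coloring if every color is given to some vertex that has neighbors of all the other colors, and $b(G)$ is the largest number of colors in a b-coloring of $G$. Campos and Silva decided whether $b(G)\ge k$ in time $O(\omega^4k^3n)$ on claw-free block graphs, that is, on line graphs of trees. Jaffke, Lima and Lokshtanov later obtained a polynomial algorithm for every class of bounded clique-width, hence for all block graphs. We show that an optimal b-coloring of any block graph can be found in time $O(n)$ from its list of blocks. In particular, an optimal edge-b-coloring of a tree can be found in time linear in the size of the tree. The algorithm rests on a characterization of the bases of b-colorings. This characterization also gives $b(G)\ge m(G)-\lfloor\sqrt{m(G)}\rfloor+1$ for all block graphs, where $m(G)$ is the $m$-degree. For every value of $m(G)$, equality is attained by the line graph of a tree.
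\end{abstract}

\section{Introduction}

Consider a proper coloring of a simple graph $G$. If each vertex of some color class misses another color in its neighborhood, then the class can be distributed among the others and one color is saved. Irving and Manlove~\cite{IM} called \emph{b-colorings} the colorings on which this step fails, and defined the \emph{b-chromatic number} $b(G)$ as the largest number of colors in one of them. Computing $b(G)$ is $\mathcal{NP}$-hard~\cite{IM}, even for bipartite graphs~\cite{KTV}, chordal graphs~\cite{HLS} and line graphs~\cite{CLM}. If $m(G)$ denotes the largest $k$ such that $G$ has $k$ vertices of degree at least $k-1$, then
$$\chi(G)\le b(G)\le m(G).$$

For trees, $b(G)\ge m(G)-1$, and the exact value is easy to find~\cite{IM}. The edge version is harder. Building on an example of Maffray and Silva~\cite{MS}, Silva~\cite{S} constructed line graphs of trees with $m(G)=2r(r+2)$ and $b(G)\le m(G)-r$. Campos and Silva~\cite{CS} showed that, on the line graph of a tree with $n$ edges, $b(G)\ge k$ can nevertheless be decided in time $O(\omega^4k^3n)$, where $\omega$ is the clique number. They expected their method to extend to block graphs. Polynomiality on block graphs was proved by Jaffke, Lima and Lokshtanov~\cite{JLL}, as a case of their $n^{2^{O(w)}}$ algorithm for clique-width $w$. Recent work on other tree-like graphs can be found in~\cite{B}.

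Here, we obtain the optimal running time on the whole class. Given the blocks of a block graph on $n$ vertices, we compute $b(G)$ and an optimal b-coloring in time $O(n)$ (Theorem~\ref{thm:main}). We know of no earlier linear algorithm even in the claw-free case. We also determine the largest possible value of $m(G)-b(G)$, both for block graphs and for line graphs of trees: it is $\lfloor\sqrt{m(G)}\rfloor-1$ (Theorem~\ref{thm:gap}).

Our starting point is the idea of~\cite{CS}, which in turn follows Marx~\cite{M}, of tracking the colors realized in a subtree on their way to the root, and counting how many are inside and outside each block. We replace the flows and tables of~\cite{CS} by two numbers per block. These capture all obstructions but one, which extends the encircled vertices of~\cite{IM}. The two numbers cannot both be too large at the same time. This lets us choose the basis greedily, much as in the tree partitioning algorithm of Kundu and Misra~\cite{KM}.

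We now fix the terminology. A \emph{block graph} is a graph whose blocks are cliques; isolated vertices count as blocks. In such a graph shortest paths are unique, and the internal vertices of one are the cut vertices that separate its ends. A coloring with $\chi(G)=\omega(G)$ colors is a b-coloring, and $m(G)=1$ if $G$ has no edges. So we consider only integers $k>\omega(G)$ with $k\ge3$, and write $[k]=\{1,\dots,k\}$.

A vertex $v$ is \emph{dense} if its \emph{slack} $s(v)=d(v)-k+1$ is nonnegative, and \emph{tight} if $s(v)=0$. The set of dense vertices is $D_k$. In a proper coloring $\psi:V(G)\to[k]$, vertex $v$ \emph{realizes} its color if $\psi(N[v])=[k]$. We say that $\psi$ \emph{realizes} $W\subseteq D_k$, and that $W$ is \emph{realizable}, if the vertices of $W$ realize distinct colors. Thus $G$ has a b-coloring with $k$ colors if and only if some $k$-set is realizable. We write $W+v-w$ for $(W\cup\{v\})\setminus\{w\}$.

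The vertices and the blocks of $G$ are the \emph{nodes} of a forest of size $O(n)$, in which each block is adjacent to the vertices it contains. We root each of its components at a block. The parent block of a vertex $v$ is $P(v)$, and the parent vertex of a non-root block $B$ is $p(B)$. The number of children of a block $B$ is $q(B)$; it equals $|B|$ for a root and $|B|-1$ otherwise. By the \emph{children of a vertex} we mean the children of its child blocks. Whenever a vertex $v$ is being discussed, $B_1,\dots,B_t$ are its child blocks and $q_j=q(B_j)$. Note that
\begin{equation}\label{eq:slack}
\textstyle\sum_j q_j=k-|P(v)|+s(v).
\end{equation}

In Section~\ref{sec:char} we characterize the realizable sets. In Section~\ref{sec:greedy} we search for a set that meets the numerical part of the characterization, and in Section~\ref{sec:fix} we deal with the remaining obstruction. Section~\ref{sec:main} combines these results.

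\section{Characterization of the sets $W$ that realize $\lvert W\rvert$ colors}\label{sec:char}

Consider $W\subseteq D_k$. For a node $x$, let $W_x$ be the set of vertices of $W$ in the subtree of $x$, and let $\nu(x)=|W_x|$. In particular, $p(B)\notin W_B$. If $\psi$ realizes $W$, we write $K_x=\psi(W_x)$. Given a dense vertex $v$ and nonnegative integers $\alpha_j,\beta_j$, one pair for each child block, define
\begin{gather*}
\textstyle e_j=\beta_j-\sum_{i\ne j}(q_i-\alpha_i),\\
\textstyle\Phi=1+\max\{0,e_1,\dots,e_t\},\qquad \Psi=\max\{0,\sum_j\alpha_j-s(v)\}.
\end{gather*}
If $\alpha_j\le q_j$ for all $j$ and at least two of the $e_j$ are positive, then
\begin{equation}\label{eq:two}
\textstyle\sum_j\max\{0,e_j\}\le\sum_j(\alpha_j+\beta_j-q_j),
\end{equation}
because each term $q_i-\alpha_i$ is subtracted at least once on the left.

\begin{proposition}\label{prop:local}
Let $\psi$ realize $W$, and let $v\in W$. Suppose that $|K_{B_j}\cap\psi(B_j)|\ge\alpha_j$ and $|K_{B_j}\setminus\psi(B_j)|\ge\beta_j$ for all $j$. Then $|K_v\cap\psi(P(v))|\ge\Phi$ and $|K_v\setminus\psi(P(v))|\ge\Psi$.
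\end{proposition}
\begin{proof}
Each color of $K_{B_j}\setminus\psi(B_j)$ appears in $N(v)$, and at most $q_i-\alpha_i$ of them appear in $B_i$, for $i\neq j$. So at least $e_j$ of them appear in $P(v)$, as does $\psi(v)$. For the second bound, a color of $K_{B_j}\cap\psi(B_j)$ that appears in $P(v)$ is repeated in $N(v)$, and at most $s(v)$ colors are repeated there.\qed
\end{proof}

This leads us to define two numbers at each node, from the leaves up. Intuitively, $\alpha$ counts the colors forced into a block and $\beta$ counts the colors forced out of it.
\begin{itemize}
\item For a block $B$, the numbers $\alpha(B)$ and $\beta(B)$ are the sums of $\alpha$ and of $\beta$ over its children. A non-root block is \emph{saturated} if $\alpha(B)=|B|$.
\item For $v\notin W$, let $\alpha(v)$ be the number of its saturated child blocks, and let $\beta(v)=0$.
\item For $v\in W$, let $\alpha(v)=\Phi$ and $\beta(v)=\Psi$, with $\alpha_j=\alpha(B_j)$ and $\beta_j=\beta(B_j)$.
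\end{itemize}
We call $W$ \emph{admissible} if the following conditions hold:
\begin{itemize}
\item[(A1)] $\alpha(B)\le|B|$ and $\beta(B)\le k-|B|$, for every block $B$;
\item[(A2)] a vertex of $W$ has no saturated child block, and any other vertex has at most one.
\end{itemize}
The next facts follow from the definitions by induction from the leaves. They apply also within the subtree of any node.
\begin{itemize}
\item[(F1)] If $W$ is admissible, then $\alpha(x)+\beta(x)\le\nu(x)$ for every node $x$, and $\beta(x)<\nu(x)$ unless $\nu(x)=0$. For a vertex $v$ we have $\alpha(v)\le\max\{1,\nu(v)-1\}$ and, by~(\ref{eq:slack}), $\beta(v)\le k-|P(v)|$. A saturated block has a child with $\alpha\ge2$.
\item[(F2)] A subset of an admissible set is admissible, and its numbers are not larger.
\item[(F3)] If each $v\in W$ has at most $s(v)$ children in $W$, then $W$ is admissible. In this case $\beta$ is always 0, no block is saturated, and $\alpha$ is 1 on $W$ and 0 on the other vertices.
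\end{itemize}

To \emph{hang $G$ from} a vertex $v$ is to root its component of the forest at $v$, so that all blocks containing $v$ become child blocks.

\begin{lemma}\label{lem:root}
Admissibility does not depend on the choice of the roots. With $G$ hung from $v$, the set $W$ is admissible if and only if (A1) and (A2) hold and, in case $v\in W$, also $e_j\le0$ for every block $B_j$ containing $v$.
\end{lemma}
\begin{proof}
Let $\alpha_j,\beta_j$ be the numbers of $B_j$ with $G$ hung from $v$. Taking $B_1$ as the root changes only the numbers of $v$ and $B_1$. Condition (A1) at $B_1$ becomes $\alpha_1+\alpha(v)\le|B_1|$ and $\beta_1+\beta(v)\le k-|B_1|$.

Assume the conditions at $B_2,\dots,B_t$. If $v\notin W$, the two inequalities and (A2) at $v$ say that $\alpha_1\le|B_1|$, that $\beta_1\le k-|B_1|$, and that at most one of $B_1,\dots,B_t$ is saturated. If $v\in W$, the first inequality says that $\alpha_1\le q_1$ and $e_j\le0$ for $j\ne1$. By~(\ref{eq:slack}), the second says that $\beta_1\le k-|B_1|$ and $e_1\le0$. This proves the criterion for the root $B_1$. The criterion is symmetric in $B_1,\dots,B_t$, so the root can be moved between any two blocks that share a vertex.\qed
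\end{proof}

We turn to the other obstruction. A shortest path $(x_0,\dots,x_\ell)$ with $x_\ell\in W$ is \emph{rigid} if:
\begin{itemize}
\item $x_i\in W$ exactly when $i$ is not a multiple of 3;
\item its internal vertices that belong to $W$ are tight; and
\item for each $i<\ell$ with $i\equiv2\pmod 3$, the edge $x_{i-1}x_i$ lies in a block of size $k-1$.
\end{itemize}
In the last item, $x_{i-2}$ and $x_{i+1}$ are the only neighbors of $x_{i-1}$ and $x_i$ outside that block. We say that $W$ \emph{encircles} $u$ if $|W|=k$ and there is a rigid path from $u$ to every vertex of $W$. When $k>\omega(G)+1$, rigid paths have length at most 2, and this is the notion of~\cite{IM}.

We shall also need the following folklore lemma.

\begin{lemma}\label{lem:shift}
Consider $N$ labeled slots and at most $N$ items, some of them labeled. Suppose that, for each label, the items and the slots with that label number at most $N$ in total. Then the items can be put in distinct slots with no item in a slot of its own label. Once both are grouped by label, this takes time $O(N)$.
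\end{lemma}
\begin{proof}
Add items until there are $N$, and give a new label to all unlabeled items. Number the items and the slots from $0$ to $N-1$, so that label $j$ occupies the items $[a_j,a_{j+1})$ and the slots $[c_j,c_{j+1})$. Let $h=\max_l(c_{l+1}-a_l)$, and put item $i$ in slot $i+h$ modulo $N$. We have $a_{j+1}+c_{l+1}-a_l\le N+c_j$ for all $j,l$: by hypothesis if $l=j$, because $a_{j+1}\le a_l$ if $l>j$, and because $c_{l+1}\le c_j$ if $l<j$. Hence an item $i$ of label $j$ has $c_{j+1}\le i+h<N+c_j$, and it avoids the slots of label $j$.\qed
\end{proof}

\begin{theorem}\label{thm:char}
A set $W\subseteq D_k$ with $|W|\le k$ is realizable if and only if it is admissible and encircles no vertex. In time $O(n)$, one can decide this and find a coloring that realizes $W$ if there is one.
\end{theorem}
\begin{proof}
Suppose first that $\psi$ realizes $W$. For a node $x$, let $B$ be $x$ if $x$ is a block, and $P(x)$ otherwise. We show by induction that at least $\alpha(x)$ colors of $K_x$ appear in $B$ and at least $\beta(x)$ do not; this gives (A1). The step is clear at a block. If $v$ has a saturated child block $B_j$, then $\psi(B_j)\subseteq K_{B_j}$, so $\psi(v)\in K_{B_j}$. This gives (A2) and the step at $v\notin W$. Proposition~\ref{prop:local} gives the step at $v\in W$.

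A tight vertex of $W$ has no repeated color in its closed neighborhood. So, on a rigid path, $\psi(x_0)$ differs from $\psi(x_1)$ and $\psi(x_2)$. If the path goes on, then $x_0$ and $x_3$ both have the only color missing from the block of $x_1x_2$. Repeating the argument, we get $\psi(x_0)\ne\psi(x_\ell)$. An encircled vertex would therefore have no color.

Now suppose that $W$ is admissible. In each component of the forest, take a node whose removal leaves at most half of the component's vertices of $W$ in each part. If this node is a block, make it the root. If it is a vertex, make one of its blocks the root, choosing a side that meets $W$ if possible. Since $k\ge3$, we obtain
\begin{equation}\label{eq:centroid}
\nu(B)\le k-2\ \text{ for non-root blocks,}\qquad \nu(v)\le k-1\ \text{ for vertices.}
\end{equation}

We will color from the roots down. To avoid getting stuck, we use slightly larger numbers $\alpha^*,\beta^*$, again defined from the leaves up. At a block they are the sums over the children, and at a vertex outside $W$ they equal $\alpha,\beta$. Call
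\begin{itemize}
\item a vertex $v$ \emph{sealed} if $\nu(v)=0$, or if $v\in W$ and $\beta^*(v)=\nu(v)-1$;
\item a vertex $v\notin W$ \emph{closed} if all its children are sealed;
\item a block \emph{needy} if it has a closed child and all its other children are sealed.
\end{itemize}
For a non-root block $B$, let $\beta^+(B)=\max\{\beta^*(B),\nu(B)-|B|+2\}$ if $B$ is needy, and $\beta^+(B)=\beta^*(B)$ otherwise. For $v\in W$, let $\alpha^*(v)=\Phi$ and $\beta^*(v)=\Psi$, with $\alpha_j=\alpha^*(B_j)$ and $\beta_j=\beta^+(B_j)$. Clearly $\alpha^*\ge\alpha$ and $\beta^*\ge\beta$. Finally, a vertex $v$ is \emph{pinned} if $\alpha(v)\ge1$, and $\pi(B)$ is the number of pinned children of $B$.

\begin{claimnum}\label{cl:bounds}
Let $x$ be a node, and let $B$ be $x$ if $x$ is a block, and $P(x)$ otherwise.
\begin{itemize}
\item[(a)] $\alpha^*(x)+\beta^*(x)\le\nu(x)$.
\item[(b)] If $\alpha^*(x)>\alpha(x)$, then $\alpha^*(x)\le\nu(x)-(k-|B|)+1$. If $\beta^*(x)>\beta(x)$, then $\beta^*(x)\le\nu(x)-|B|+1$.
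\item[(c)] If $x$ is a vertex with $\alpha(x)<\alpha^*(x)=\nu(x)-(k-|B|)+1$, then $x$ is a tight vertex of $W$ with a needy child block, and every child $y$ of $x$ outside that block has $\alpha^*(y)=\nu(y)$.
\item[(d)] If $x$ is a needy block, then $\alpha^*(B)=\pi(B)\le q(B)-1$.
\item[(e)] If $x$ is a non-root block, then $\beta^+(B)\le k-|B|$ and $\alpha^*(B)+\beta^+(B)\le\nu(B)$. Also $\alpha^*(B)=|B|$ if $B$ is saturated, and $\alpha^*(B)\le q(B)$ if it is not.
\end{itemize}
\end{claimnum}
\begin{proof}
We use induction from the leaves. At a block, (a) and (b) follow by summing over the children. By (a), a sealed vertex has $\alpha^*=1$ if it is in $W$, and $\alpha^*=0$ otherwise. Hence a closed vertex has no saturated child block and is not pinned, which gives (d). Item (e) follows from (a), (b), (d), (A1) and~(\ref{eq:centroid}). At a vertex outside $W$, the claim follows from (F1).

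Let $x\in W$, and write $\nu_j=\nu(B_j)$ and $s=s(x)$. By (e) and (A2), we have $\alpha_j\le q_j$ and $\alpha_j+\beta_j\le\nu_j$, which gives (a). Since $|B|\ge2$, we also have $s\ge q_j+|B|-k$, and $s\ge q_i+q_j+2-k$ for $i\ne j$.

If $\beta^*(x)>\beta(x)$, then $\alpha_j>\alpha(B_j)$ for some $j$, so $\alpha_j\le\nu_j-k+q_j+2$. Thus
$$\beta^*(x)\le(\nu(x)-1)-k+q_j+2-s\le\nu(x)-|B|+1.$$
If $\alpha^*(x)>\alpha(x)$, then $\alpha^*(x)=1+e_j$ for some $j$, and~(\ref{eq:slack}) gives
$$\textstyle\nu(x)-(k-|B|)+1-\alpha^*(x)=s+(\nu_j-\beta_j-q_j+1)+\sum_{i\ne j}(\nu_i-\alpha_i).$$
Suppose that $\alpha_i>\alpha(B_i)$ for some $i\ne j$. Then $\nu_i-\alpha_i\ge k-2-q_i$, and the right side is at least $(q_i+q_j+2-k)+(1-q_j)+(k-2-q_i)=1$. Otherwise, we must have $\beta_j>\beta(B_j)$. Then $\nu_j-\beta_j-q_j+1\ge0$, with equality only if $B_j$ is needy. The other terms are nonnegative, so (b) and (c) follow.\qed
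\end{proof}

\begin{claimnum}\label{cl:rigid}
Let $u\notin W$.
\begin{itemize}
\item[(a)] If $x$ is sealed and $u\in P(x)$, there is a rigid path from $u$ to each vertex of $W_x$.
\item[(b)] Suppose that $\alpha^*(y)=\nu(y)$, that $x\in P(y)\setminus\{y\}$ is a tight vertex of $W$, and that $u\in N(x)\setminus P(y)$. Then there is a rigid path from $u$ to each vertex of $W_y$.
\end{itemize}
\end{claimnum}
\begin{proof}
We prove both items together, by induction from the leaves. Item (a) is clear if $\nu(x)\le1$. Otherwise, $\beta^*(x)=\nu(x)-1>0$ means that $x$ is tight and that each child $y$ of $x$ has $\alpha^*(y)=\nu(y)$, so (b) applies.

In (b), if $\nu(y)\le1$, then $W_y\subseteq\{y\}$ by (F1), and we are done. Otherwise $\alpha^*(y)>\alpha(y)$ by (F1). By Claim~\ref{cl:bounds}(b,c), we have $|P(y)|=k-1$, and $y$ is a tight vertex of $W$ with a needy child block. So $y$ has exactly one child $u'$, and $u'$ is closed. By (a), there is a rigid path from $u'$ to each vertex of $W_{u'}$, and it suffices to put $u,x,y$ in front of it.\qed
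\end{proof}

A \emph{request} at a node $x$ is a set $K$ of $\nu(x)$ colors, which $W_x$ is to realize, together with the following data.

\emph{At a vertex $v$}, we are given the set $C$ of colors of $P(v)$ and the color $c\in C$ of $v$. We demand that $c\in K$ if $v$ is pinned, and $c\notin K$ if $v$ is closed. If $v\in W$, we also demand that $|K\cap C|\ge\alpha^*(v)$ and $|K\setminus C|\ge\beta^*(v)$.

\emph{At a block $B$}, we are given a set $C$ of $|B|$ colors and, if $B$ is not a root, the color $c\in C$ of $p(B)$. Let $C'=C\setminus\{c\}$, or $C'=C$ at a root. We demand that
\begin{itemize}
\item[(R1)] $|K\cap C|\ge\alpha^*(B)$ and $|K\setminus C|\ge\beta^*(B)$;
\item[(R2)] $|K\cap C'|\ge\pi(B)$;
\item[(R3)] $C'\not\subseteq K$ if $B$ is needy.
\end{itemize}
The next three steps turn a request at a node into requests at its child nodes, whose sets partition $K$ (or $K\setminus\{c\}$, at a vertex of $W$). They color each block injectively and make each vertex of $W$ realize its color. Hence requests at the roots, with disjoint sets $K$, yield a coloring that realizes $W$.

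\smallskip\noindent\emph{Step at a block $B$.} By (R1), we can choose integers $z_v$ with $\alpha^*(v)\le z_v\le\nu(v)-\beta^*(v)$, one for each child $v$, whose sum is $|K\cap C|$. By (R2), we can give distinct colors of $K\cap C'$ to the pinned children. Partition $K$ into sets $K_v$ of size $\nu(v)$, so that $|K_v\cap C|=z_v$ and each pinned child $v$ has its color in $K_v$. Let $F$ be the set of unused colors of $C'$. We must give these to the unpinned children, with no closed child $u$ getting a color of $K_u$. By Lemma~\ref{lem:shift}, this is possible unless $F\subseteq K_u$ for some closed child $u$.

In that case $C'\subseteq K$, so by (R3) some child $v\ne u$ is not sealed. Pick $f\in F$. If $c\in K_v$, exchange $f$ and $c$ between $K_u$ and $K_v$. Otherwise, $z_v$ is 1 if $v$ is pinned and 0 if not. As $v$ is not sealed, $z_v<\nu(v)-\beta^*(v)$; here we use (F1) if $v$ is pinned and not in $W$. We then exchange $f$ with a color of $K_v\setminus C$. In both cases the demands on the counts still hold, since $u\notin W$ has none. Now $F\not\subseteq K_u$, and if $|F|\ge2$, then $F$ meets both $K_u$ and $K_v$. So Lemma~\ref{lem:shift} applies.

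\smallskip\noindent\emph{Step at a vertex $v\notin W$.} Partition $K$ into sets $K_j$ of size $\nu(B_j)$. If $c\in K$, then $v$ is not closed. In this case we put $c$ in the set of a block that has an unsealed child, choosing the saturated block if there is one (it has such a child by (F1)). For that block, $\nu(B_j)-\beta^*(B_j)\ge\pi(B_j)+1$. For each $j$, let $\varepsilon_j=|K_j\cap\{c\}|$ and
$$z_j=\max\{\alpha^*(B_j),\ \pi(B_j)+\varepsilon_j,\ \nu(B_j)-(k-|B_j|)\}.$$
By Claim~\ref{cl:bounds} and~(\ref{eq:centroid}), we have $z_j\le\nu(B_j)-\beta^*(B_j)$ and $z_j-\varepsilon_j\le q_j$, and the last inequality is strict if $B_j$ is needy. So there is a set $C_j\ni c$ of $|B_j|$ colors with $|K_j\cap C_j|=z_j$, and it satisfies (R1)--(R3).

\smallskip\noindent\emph{Step at a vertex $v\in W$.} Let $\alpha_j=\alpha^*(B_j)$, $\beta_j=\beta^+(B_j)$, $K'=K\setminus\{c\}$ and $M=[k]\setminus C$. By~(\ref{eq:slack}), $|M|=\sum_jq_j-s(v)$. We have
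$$\textstyle\sum_j\max\{0,e_j\}\le|K'\cap C|.$$
If at most one $e_j$ is positive, this is the demand $|K\cap C|\ge\Phi$. Otherwise, (\ref{eq:two}) bounds the sum by $|K'|-|M|\le|K'\cap C|$.

We partition $K'$ into sets $K_j$ of size $\nu(B_j)$, each containing disjoint subsets $A_j$ and $O_j$ of sizes $\alpha_j$ and $\beta_j$. Write $A=\bigcup_jA_j$. Reserve $\max\{0,e_j\}$ places of each $O_j$ for colors of $C$. Put the colors of $K'\cap M$ in unreserved places, starting with those of $A$, and fill the remaining places with $K'\cap C$. Since $|K\setminus C|\ge\Psi$, we get $|A\cap M|\ge|A|-s(v)$. Therefore,
$$\textstyle|M\setminus A|\le\sum_j(q_j-\alpha_j)\qquad\text{and}\qquad|O_j\cap M|\le\sum_{i\ne j}(q_i-\alpha_i).$$
By Lemma~\ref{lem:shift}, the colors of $M\setminus A$ can be distributed so that $B_j$ gets at most $q_j-\alpha_j$ of them and none from $O_j$. Let $C_j$ consist of $c$, the set $A_j$ and these colors, completed to size $|B_j|$ with colors outside $O_j$. This is possible because $\beta_j\le k-|B_j|$. The sets $C_j$ cover $M$, so $v$ realizes $c$. Also $\alpha_j\le|K_j\cap C_j|\le\nu(B_j)-\beta^+(B_j)$ and $c\notin K_j$, which gives (R1)--(R3).

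\smallskip\noindent\emph{The roots.} Let $R$ be a root. We first check that $\beta^*(R)\le k-|R|$. This follows from (A1) unless some child $v$ has $\beta^*(v)>\beta(v)$. In that case $\beta^*(R)\le\nu(R)-|R|+1$, which suffices if $\nu(R)<k$. If $\nu(R)=k$, then by~(\ref{eq:centroid}) another child $y$ has $\nu(y)\ge1$. Then $\beta^*(y)<\nu(y)$, and the bound drops by one.

Given $K$, we want a set $C$ with $|K\cap C|=\max\{\alpha^*(R),\nu(R)-(k-|R|)\}$. By Claim~\ref{cl:bounds}(a,d), such a set exists and satisfies (R1)--(R3), except in the following two cases.
\begin{enumerate}
\item $R$ is needy and $\nu(R)=k$. By Claim~\ref{cl:rigid}(a), $W$ encircles the closed child given by the definition of needy.
\item $\alpha^*(R)>|R|$. Some child $x$ has $\alpha^*(x)>\alpha(x)$. By Claim~\ref{cl:bounds}(a,b), we have $\nu(R)=k$, vertex $x$ is as in Claim~\ref{cl:bounds}(c), and every other child $y$ of $R$ has $\alpha^*(y)=\nu(y)$. Let $u$ be a closed child of the needy block of $x$ whose siblings in that block are sealed. Apply Claim~\ref{cl:rigid}(a) to the neighbors of $u$ other than $x$, and Claim~\ref{cl:rigid}(b) to the neighbors of $x$ outside that block. It follows that $W$ encircles $u$.
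\end{enumerate}
This proves the characterization.

\smallskip\noindent\emph{Running time.} All the numbers are computed in time $O(n)$. We keep the colors in an array, together with its inverse, and give positions in the array to the vertices of $W$ in depth-first order. The set $K$ of a node $x$ is stored in the interval of positions of $W_x$, so membership is tested in constant time. A step swaps into place only the colors whose destination matters: those of $K\cap C$ at a block, $c$ at a vertex, and also those of $K'\cap M$ at a vertex of $W$. The sets $A_j$, $O_j$ and the reserved places are subintervals. Each new set $C_j$ is completed in time $O(|B_j|)$ by scanning an interval or its complement.

The list $M$ is computed once for each block $B$ with a child $v\in W$. This takes time $O(k)$, and $k\le|B|+\sum_jq_j$ by~(\ref{eq:slack}). Apart from that, a step takes time $O(|B|)$ at a block and $O(1+\sum_jq_j)$ at a vertex. The total is $O(n)$.\qed
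\end{proof}

\section{Finding an admissible set $W$}\label{sec:greedy}

We process the blocks from the leaves up. Each processed block $B$ receives a set $Q_B$ of dense vertices of its subtree. Some blocks, called \emph{extendable}, also receive a set $S_B$ with $|S_B|=|Q_B|+1$. Both sets will satisfy (A1) and (A2) in the subtree of $B$, and $B$ will be saturated for $S_B$ but not for $Q_B$. Let $T$ be the sum of $|Q_B|$ over the topmost processed blocks. We will keep $T<k$.

For a vertex $v$ whose child blocks are processed, let $Q_v=\bigcup_jQ_{B_j}$. For this set, $\alpha(v)=\beta(v)=0$. We call $v$ \emph{active} if it is dense or has an extendable child block, and we then define a set $S_v$ of size $|Q_v|+1$. If some $B_j$ is extendable, $S_v$ is obtained from $Q_v$ by replacing one such $Q_{B_j}$ by $S_{B_j}$. Otherwise, $S_v=Q_v+v$. Let $\alpha_v,\beta_v$ be the numbers of $v$ for the set $S_v$. In the first case they are $1,0$, and in both cases $\alpha_v\ge1$.

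Now consider the next block $B$, and let $N\le T$ be the sum of $|Q_v|$ over its children. For a set $I$ of active children, let $S(I)$ be the union of the sets $S_v$, for $v\in I$, and the sets $Q_v$, for the other children. For $S(I)$, the numbers of $B$ are $\alpha(I)=\sum_{v\in I}\alpha_v$ and $\beta(I)=\sum_{v\in I}\beta_v$. By (F1),
\begin{equation}\label{eq:key}
\alpha(I)+\beta(I)\le N+|I|=|S(I)|.
\end{equation}
Let $\alpha_{[r]}$ and $\beta_{[r]}$ be the minima of $\alpha(I)$ and of $\beta(I)$ over the sets $I$ of size $r$. Both are $\infty$ if there is no such set. There are two cases.

\smallskip\noindent(I) \emph{For $r=k-T$, we have $\alpha_{[r]}\le|B|$ and $\beta_{[r]}\le k-|B|$.} Go from a set attaining $\alpha_{[r]}$ to a set attaining $\beta_{[r]}$, exchanging one element at a time. If $I,I'$ are consecutive and $\beta(I)>k-|B|$, then~(\ref{eq:key}) gives
$$\alpha(I')\le\alpha(I\cup I')\le k+1-\beta(I\cup I')\le|B|.$$
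So the first set $I$ with $\beta(I)\le k-|B|$ also has $\alpha(I)\le|B|$. We stop, and output the union of $S(I)$ and the sets $Q_{B'}$ of the topmost processed blocks $B'$ outside the subtree of $B$. This is a $k$-set. It is admissible, because outside the subtrees just mentioned all numbers are zero, except possibly $\alpha=1$ at $p(B)$ and at its parent block.

\smallskip\noindent(II) \emph{Otherwise.} Let $r$ be the largest integer with $\alpha_{[r]}\le q(B)$ and $\beta_{[r]}\le k-|B|$. Then $T+r<k$. Choose $I$ attaining $\alpha_{[r]}$ if $\alpha_{[r+1]}>q(B)$, and attaining $\beta_{[r]}$ if not. Let $Q_B=S(I)$; this increases $T$ by $r$. We claim that
\begin{equation}\label{eq:both}
\alpha(I)\le\max\{\alpha_{[r]},\,|Q_B|-(k-|B|)\},\qquad\beta(I)\le\max\{\beta_{[r]},\,|Q_B|-q(B)\}.
\end{equation}
This is clear if $I$ contains all active children, so let $y\notin I$ be an active child. For the first choice of $I$ we have $\alpha(I+y)>q(B)$, and~(\ref{eq:key}) gives $\beta(I)\le|Q_B|-q(B)$. For the second choice we have $\beta(I+y)>k-|B|$, and~(\ref{eq:key}) gives $\alpha(I)\le|Q_B|-(k-|B|)$. Since $|Q_B|<k$, it follows from~(\ref{eq:both}) that $\alpha(I)\le q(B)$ and $\beta(I)\le k-|B|$, as required.

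We declare $B$ extendable if it is not a root and $\alpha_{[r+1]}=|B|$. In that case $S_B=S(I')$, where $I'$ attains $\alpha_{[r+1]}$. By~(\ref{eq:key}), $\beta(I')\le k-|B|$, so $S_B$ is as required too.

\begin{lemma}\label{lem:greedy}
If case (I) never occurs, then no $k$-set is realizable. Given $D_k$ and a bottom-up list $L$ of blocks that contains the parent blocks of the dense vertices and of their parent vertices, the procedure takes time $O(|L|+|D_k|)$, plus $O(n)$ if it outputs a set.
\end{lemma}
\begin{proof}
Let $\psi$ realize a set $W$. We prove the following by induction from the leaves, where $I$ is the set chosen at $B$ in case (II).
\begin{enumerate}
\item For a vertex $v$, we have $\nu(v)\le|Q_v|+1$. If equality holds, then $v$ is active, $|K_v\cap\psi(P(v))|\ge\alpha_v$ and $|K_v\setminus\psi(P(v))|\ge\beta_v$.
\item For a block $B$, we have $\nu(B)\le|Q_B|+1$. If equality holds, then $B$ is extendable and $\psi(p(B))\in K_B$.
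\item If $B$ is not a root, $\nu(B)=|Q_B|$ and $\psi(p(B))\notin K_B$, then $|K_B\cap\psi(B)|\ge\alpha(I)$ and $|K_B\setminus\psi(B)|\ge\beta(I)$.
\end{enumerate}

Consider a block $B$ with $\nu(B)=N+h$ and $h\ge r$. At least $h$ children have equality in item 1, so
$$\alpha_{[h]}\le|K_B\cap\psi(B)|\le|B|\qquad\text{and}\qquad\beta_{[h]}\le|K_B\setminus\psi(B)|\le k-|B|.$$
If $h>r$, the maximality of $r$ gives $q(B)<\alpha_{[r+1]}\le\alpha_{[h]}\le|B|$. Since every $\alpha_v$ is positive, $h=r+1$. Also, $B$ is extendable and $\psi(B)\subseteq K_B$. This proves item 2. In item 3 we have $h=r$. At most $k-|B|$ colors of $K_B$ are missing from $B$, and at most $q(B)$ of them appear in $B$. So item 3 follows from~(\ref{eq:both}).

Consider a vertex $v$. If $v\notin W$, then $\psi(v)$ lies in at most one set $K_{B_j}$. By item 2, $\nu(v)\le|Q_v|+1$. In case of equality, some $B_j$ is extendable and $\psi(v)\in K_v$, which suffices because $(\alpha_v,\beta_v)=(1,0)$. If $v\in W$, then $v$ is active and $\psi(v)$ lies in no set $K_{B_j}$. So $\nu(B_j)\le|Q_{B_j}|$ for all $j$, and $\nu(v)\le|Q_v|+1$. In case of equality, either $(\alpha_v,\beta_v)=(1,0)$, or $S_v=Q_v+v$ and we apply item 3 and Proposition~\ref{prop:local}.

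Roots are not extendable, so item 2 gives $|W|\le T<k$.

For the running time, note that an extendable block has a child with $\alpha_v\ge2$, and such a child is dense. So every active vertex is dense or is the parent of a dense vertex. A block with no active child has $r=0$ and both numbers zero, and it is not extendable. Such blocks can be skipped, and all the others are in $L$. At a dense vertex, $\sum_jq_j$ is known from the degree, so skipped blocks are not needed to evaluate $\Phi$ and $\Psi$.

At a block, we find $r$ and the sets $I,I'$ by repeatedly splitting the active children at the median. With linear-time selection~\cite{BFPRT}, this takes time linear in their number, as does the exchange process of case (I). We store only the choices made, and recover the output from the top down in time $O(n)$.\qed
\end{proof}

\section{Avoiding encircled vertices}\label{sec:fix}

The set just found may encircle a vertex. We show that, if any $k$-set is realizable, then one exchange repairs it. For a set $W$, let $U(W)$ be the set of vertices outside $W$ that are internal to a shortest path between two vertices of $W$. Note that $U(W)=\emptyset$ if each component of $G$ meets $W$ in a connected or empty set.

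\begin{lemma}\label{lem:U}
If an admissible set $W$ encircles some vertex, then $U(W)\ne\emptyset$ and $W$ encircles every vertex of $U(W)$.
\end{lemma}
\begin{proof}
Let $W$ encircle $u$. Every other vertex of $U(W)$ is a vertex $x_{3i}$ of a rigid path from $u$. So, for the second assertion, it is enough to show that $W$ encircles $x_3$ whenever a rigid path starts with $u,x_1,x_2,x_3$. Consider the rigid path from $u$ to some $w\in W$. If it contains $x_3$, take its part from $x_3$ on. If it avoids $x_1$, put $x_3,x_2,x_1$ in front of it. If it starts with $u,x_1,y$ and $y\ne x_2$, replace $u,x_1$ by $x_3,x_2$. If $w$ is $x_1$ or $x_2$, use $(x_3,x_2,x_1)$ or $(x_3,x_2)$. Each resulting path is rigid.

Suppose that $U(W)=\emptyset$. Then all rigid paths from $u$ have length at most 2 and start in the same block $B$. With $B$ as the root, $\beta(B)=k-|W\cap B|>k-|B|$, a contradiction.\qed
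\end{proof}

By Theorem~\ref{thm:char} and Lemma~\ref{lem:U}, an admissible $k$-set $W'$ is realizable in each of the following situations:
\begin{itemize}
\item[(N1)] $U(W')=\emptyset$, or $W'$ meets two components of $G$;
\item[(N2)] $U(W')$ contains two adjacent vertices;
\item[(N3)] the distance from some vertex of $U(W')$ to some vertex of $W'$ is a multiple of 3.
\end{itemize}

\begin{lemma}\label{lem:fix}
Given an admissible $k$-set $W$, one can in time $O(n)$ either find a b-coloring with $k$ colors or conclude that there is none. The latter can happen only if $W$ contains a tight vertex and, moreover, $|D_k|\le k+1$ or $k=\omega(G)+1$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:char} and Lemma~\ref{lem:U}, we may suppose that $W$ encircles every vertex of $U=U(W)\ne\emptyset$. Distances between vertices of $U$ are multiples of 3.

If $W\subseteq N(u)$ for some $u\in U$, then $u$ is dense. For any $w\in W$, the set $W+u-w$ is admissible, by (F3) and Lemma~\ref{lem:root} with $G$ hung from $u$. It is realizable by (N1). This case always occurs when $W$ has no tight vertex. From now on, suppose that it does not occur.

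Hang $G$ from any $u\in U$, and consider any subset of $W$. A vertex whose distance from $u$ is 2 modulo 3 has no child in $W$, and a vertex of $W$ with a child in $W$ is tight. By induction from the leaves, we get:
\begin{itemize}
\item[$(*)$] no block is saturated; each vertex of the subset has $\alpha=1$, and its $\beta$ is its number of children in the subset; all other vertices have $\alpha=\beta=0$.
\end{itemize}

\noindent\emph{Case 1: some dense vertex $v$ is not in $W\cup U$.} If $v$ is in another component, then $W+v-w$ is admissible for any $w\in W$, and (N1) applies. Otherwise, hang $G$ from a vertex $u\in U$ closest to $v$, and let $(u=x_0,\dots,x_\ell=v)$ be the shortest path. Since $v\notin U$, it has no descendant in $W$. Choose $w\in W$ as follows.
\begin{itemize}
\item If $\ell=1$, let $w$ be a child of $u$ with a descendant in $W$.
\item If $\ell\ge2$ and $x_1\in W$, let $w=x_1$.
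\item If $\ell\ge2$ and $x_1\notin W$, let $w$ be such that $u$ separates $v$ from a vertex of $W-w$.
\end{itemize}
For $W'=W+v-w$, the set $U(W')$ contains $u$ and also $w$ or $x_1$. By (N2), it is enough to show that $W'$ is admissible.

Start from $W-w$ and add $v$. We get $\alpha(v)=1$ and $\beta(v)=0$, and $P(v)$ is still not saturated, by $(*)$. If $x_{\ell-1}\notin W'$, no other number changes. If $x_{\ell-1}\in W'$, then $(x_0,\dots,x_{\ell-1})$ is rigid. So $w=x_1$, and $\ell=3$ by the choice of $u$. Now $\alpha(x_2)=1$ and $\beta(x_2)\le1$, while the other children of $P(x_2)$ have $\beta=0$. Thus $P(x_2)$ satisfies (A1) and is not saturated. As $x_1\notin W'$, nothing changes further up.

\smallskip\noindent\emph{Case 2: $D_k\subseteq W\cup U$.} For each dense $u\in U$, hang $G$ from $u$ and compute the numbers $e_j$ at $u$. By $(*)$, we have $\alpha_j=|W\cap B_j|$, and $\beta_j$ counts the vertices of $W$ at distance 2 from $u$ through $B_j$. By Lemma~\ref{lem:root}, a subset of $W$ together with $u$ is admissible if and only if all the $e_j$ of that subset are at most 0. For $W$ itself, at most one $e_j$ is positive, because the right side of~(\ref{eq:two}) is at most $k-d(u)\le1$. Let $e(u)=e_j$ be the largest of them.

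If $e(u)\le0$, let $w_u$ be any neighbor of $u$ in $W$. If $e(u)>0$, let $w_u\in W\cap B_j$ have the most children in $W$; it has at least one. In this case, let $Y_u$ consist of $W\cap N(u)$ and the vertices counted by $\beta_j$. Removing a vertex of $W\cap B_j$ lowers $e_j$ by its number of children in $W$. Removing another vertex of $Y_u$ lowers $e_j$ by one, and removing vertices outside $Y_u$ has no effect on it. Call $u$ \emph{usable} if $W+u-w_u$ is admissible. By (F2), if $u$ is not usable, then every admissible set that contains $u$ omits at least two vertices of $Y_u$.

The sets $Y_u$ of distinct unusable vertices are disjoint. Indeed, if $Y_u$ meets $Y_{u'}$, then a rigid path starts with $u,x_1,x_2,u'$, and a common vertex lies in the block of $x_1x_2$. This vertex is at distance 2 from one of $u,u'$, say from $u$. Then $B_j=\{u,x_1\}$, and removing $w_u=x_1$ makes $\beta_j=0$. So $u$ is usable.

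Suppose that no vertex is usable. An admissible set with $h\ge1$ vertices of $U$ then has at most $k-2h+h<k$ elements. So $W$ is the only admissible $k$-set, and there is no b-coloring with $k$ colors.

Suppose that $u$ is usable and $|U|\ge2$. Another vertex $u'\in U$ separates $u$ from a vertex of $W\setminus N(u)$. Hence $u'\in U(W+u-w_u)$, and this set is realizable by (N3).

Finally, suppose that $u$ is usable and $U=\{u\}$. Then $D_k=W+u$, and all of $W$ is within distance 2 of $u$. If $e(u)\le1$, remove from $D_k$ a vertex at distance 2 from $u$, choosing one counted by $\beta_j$ if $e(u)=1$. The remaining set is admissible and connected, so (N1) applies. If $e(u)\ge2$, the admissible $k$-sets other than $W$ are the sets $W'=W+u-w$, where $w\in W\cap B_j$ has at least $e(u)$ children in $W$. For each of them, $U(W')=\{w\}$. Moreover, $W'$ encircles $w$ if and only if $u$ is tight and $\beta_i=0$ for all $i\ne j$. This condition does not depend on $w$, so it suffices to test $W+u-w_u$ with Theorem~\ref{thm:char}.

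A negative answer occurs only in Case 2. There, either $|U|=1$ and $|D_k|\le k+1$, or some rigid path has length more than 3 and $G$ has a block of size $k-1$.

As for the time, $U$ is found from the numbers $\nu$. We count the vertices of $W$ in each block, and then the neighbors in $W$ of each vertex. After that, $e(u)$, $w_u$ and the usability of $u$ are found in time $O(d(u))$. The vertices of $U$ have disjoint neighborhoods, so the total is $O(n)$.\qed
\end{proof}

\section{Finding $b(G)$}\label{sec:main}

It remains to see which values of $k$ have to be tried. We start with the exact bound on the distance from $b(G)$ to $m(G)$. The extremal graphs use the same mechanism as the examples of~\cite{MS,S}, with all the gadgets attached to a single block.

\begin{theorem}\label{thm:gap}
Every block graph $G$ satisfies
$$b(G)\ge m(G)-\lfloor\sqrt{m(G)}\rfloor+1.$$
For every positive integer $m$, equality holds for some line graph $G$ of a tree with $m(G)=m$.
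\end{theorem}
\begin{proof}
Let $m=m(G)$ and $g=m-b(G)$. Suppose that the inequality fails, that is, $g\ge1$ and $m\le g^2+2g$. Let $k=b(G)+1$, and let $Z$ be a set of $m$ vertices of degree at least $m-1$. They all have slack at least $g-1$.

We first show that every $Y\subseteq Z$ with $|Y|\le2g+1$ is admissible. Choose the roots as in the proof of Theorem~\ref{thm:char}, so that the subtree of each non-root block contains at most $g$ vertices of $Y$. A vertex of $Y$ with $g$ or more children in $Y$ is then a child of a root, and there is at most one such vertex. Thus (F3) applies to every non-root block. The children of a root $R$ have $\alpha\le1$, and at most one of them has $\beta>0$. By (F1), $\beta(R)\le k-|R|$, so $Y$ is admissible.

If $g=1$, then $m=k=3$ and $G$ is a forest. The vertices of degree at least 2 of a tree form a connected set, so we can choose $Z$ with $U(Z)=\emptyset$. Then $Z$ is admissible, and it is realizable by (N1), a contradiction.

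Let $g\ge2$, and fix any roots. Start with $Y=Z$, and repeat the following $g-1$ times, or until it is impossible. Take a deepest $x\in Y$ with at least $g$ children in $Y$, mark $x$, and remove $x$ and all its descendants from $Y$. Let $W$ be the set of unmarked vertices of $Z$, so that $|W|\ge k$.

Each vertex of $W\setminus Y$ has at most $g-1$ children in $W$. By (F3), the conditions hold in the subtree of each marked vertex, and that vertex has $\alpha=\beta=0$. Hence $W$ is admissible if $Y$ is. If the process stopped early, $Y$ is admissible by (F3). Otherwise $|Y|\le m-(g-1)(g+1)\le2g+1$, and $Y$ is again admissible. No vertex of $W$ is tight, so (F2) and Lemma~\ref{lem:fix} give $b(G)\ge k$, a contradiction.

For the second part, take $K_m$ if $m\le3$. Otherwise, let $g=\lfloor\sqrt m\rfloor-1$, and start with a block $R$ of size $m-g$. Choose distinct vertices $x_0,\dots,x_g$ of $R$, and attach to each $x_i$ a block formed by $x_i$ and $g$ new vertices. Call these $g+1$ blocks the \emph{groups}. To each new vertex attach a further block of size $m-g$. Finally, attach a block of size $g+1$ to each of $m-(g+1)^2$ other vertices of $R$. There are enough of them, since $(g+1)^2\ge2g+1$.

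The graph $G$ obtained is connected and each vertex lies in at most two blocks, so $G$ is the line graph of a tree. Exactly $m$ vertices have degree $m-1$, and the others have degree less than $m-g$. Hence $m(G)=m$ and $\omega(G)=m-g$.

Let $k=m-g+h$, with $1\le h\le g$. There are $m$ dense vertices, each with slack $g-h$. A $k$-set of dense vertices omits at most $g-1$ of them, so it contains two whole groups. With $R$ as the root, the two corresponding vertices $x_i$ have $\beta(x_i)\ge h$. Then $\beta(R)\ge2h>k-|R|$, and the set is not admissible. Therefore $b(G)=m-g$.\qed
\end{proof}

For the running time, we need a second bound, in terms of $n$.

\begin{lemma}\label{lem:gapn}
If $G$ is a block graph on $n$ vertices and $m=m(G)\ge2$, then $m-b(G)\le1+2n/(m-1)$.
\end{lemma}
\begin{proof}
Let $Z$ be a set of $m$ vertices of degree at least $m-1$, and suppose that $\lambda$ of them have a child in $Z$. Pick one such child for each. The picked vertices have distinct parent blocks, so each block contains at most two of them. Summing their degrees gives $\lambda(m-1)\le2\sum_B(|B|-1)\le2n$.

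Let $k=m-\lambda-1$. If $k\le\omega(G)$, then $b(G)\ge k$. Otherwise, take $k$ vertices of $Z$ with no child in $Z$. They form an admissible set by (F3), and none of them is tight. So $b(G)\ge k$ by Lemma~\ref{lem:fix}.\qed
\end{proof}

\begin{theorem}\label{thm:main}
Given the blocks of a block graph $G$ on $n$ vertices, $b(G)$ and a b-coloring of $G$ with $b(G)$ colors can be computed in time $O(n)$.
\end{theorem}
\begin{proof}
In time $O(n)$ we root the forest, sort the vertices by degree, and compute $\omega=\omega(G)$ and $m=m(G)$. Let $Z$ be the set of the $\min\{n,2m\}$ vertices of largest degree. We also list, bottom-up, the parent blocks of the vertices of $Z$ and of their parent vertices. This list $L$ has size $O(m)$.

We try $k=m,m-1,\dots,\omega+1$, in this order. Suppose that $Z$ contains at least $2k$ dense vertices. Then $k$ of them have numbers of ancestor vertices of the same parity, and they form an admissible set by (F3). Otherwise $D_k\subseteq Z$, and we apply Lemma~\ref{lem:greedy} with the list $L$. Whenever we obtain an admissible $k$-set, we apply Lemma~\ref{lem:fix}, and we stop if it returns a b-coloring. If all values of $k$ fail, then $b(G)=\omega$, and we color the blocks from the top down with $\omega$ colors. The result is correct by Lemmas~\ref{lem:greedy} and~\ref{lem:fix}.

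By Lemma~\ref{lem:gapn}, only $O(n/m)$ values of $k$ are tried. Each takes time $O(m)$, plus $O(n)$ if an admissible set is found. Since $|D_k|\ge m$, Lemma~\ref{lem:fix} can give a negative answer only for $k\in\{m,m-1,\omega+1\}$. So an admissible set is found at most four times, and the total time is $O(n)$.\qed
\end{proof}

The blocks of a graph are found in linear time by depth-first search. For the line graph of a tree, they are the sets of edges at the internal vertices of the tree, so the line graph need not be built. This gives our last result.

\begin{corollary}
An optimal b-coloring of a block graph $G$, given by adjacency lists, can be found in time $O(|V(G)|+|E(G)|)$. An optimal edge-b-coloring of a tree with $n$ edges can be found in time $O(n)$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{B} J. Balab\'an. Finding b-colorings using feedback edges. In: MFCS 2026, LIPIcs 386, article 36. arXiv:2512.14390.

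\bibitem{BFPRT} M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest, R. E. Tarjan. Time bounds for selection. J. Comput. System Sci. 7 (1973), 448--461.

\bibitem{CLM} V. Campos, C. Lima, N. Martins, L. Sampaio, M. Santos, A. Silva. The b-chromatic index of graphs. Discrete Math. 338 (2015), 2072--2079.

\bibitem{CS} V. Campos, A. Silva. Edge-b-coloring trees. Algorithmica 80 (2018), 104--115. arXiv:1511.05422.

\bibitem{HLS} F. Havet, C. Linhares Sales, L. Sampaio. b-coloring of tight graphs. Discrete Appl. Math. 160 (2012), 2709--2715.

\bibitem{IM} R. W. Irving, D. F. Manlove. The b-chromatic number of a graph. Discrete Appl. Math. 91 (1999), 127--141.

\bibitem{JLL} L. Jaffke, P. T. Lima, D. Lokshtanov. b-Coloring parameterized by clique-width. In: STACS 2021. arXiv:2003.04254.

\bibitem{KTV} J. Kratochv\'il, Zs. Tuza, M. Voigt. On the b-chromatic number of graphs. In: WG 2002, LNCS 2573, 310--320.

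\bibitem{KM} S. Kundu, J. Misra. A linear tree partitioning algorithm. SIAM J. Comput. 6 (1977), 151--154.

\bibitem{MS} F. Maffray, A. Silva. b-colouring outerplanar graphs with large girth. Discrete Math. 312 (2012), 1796--1803.

\bibitem{M} D. Marx. Precoloring extension on chordal graphs. In: Graph Theory in Paris, Birkh\"auser (2007), 255--270.

\bibitem{S} A. Silva. Trees with small b-chromatic index. arXiv:1511.05847 (2015).

\end{thebibliography}

\end{document}
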